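\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ma}{\mathfrak N}
\newcommand{\va}{\mathbf a}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tran}{^{\intercal}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

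\begin{document}

\title[Stability of Symanzik rational fractions]{Stability of Symanzik rational fractions:\\ exact range and effective bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability theorem of Piquerez says that the ratio of the two Symanzik polynomials of even order $k$ of a real subspace changes by a bounded amount when a bounded hypermatrix is added to the metric.

We determine the exact range of this theorem. Its conclusion holds for a multivector if and only if the multivector is a Grassmann--Pl\"ucker function over a weak hyperfield. The numerators for which it holds then form a vector space with a basis indexed by the circuits of the underlying matroid.

We also make the theorem effective. For a simplicial complex, we bound the constants in terms of the torsion $\tau$ of its maximal forests. Without torsion, we find the best constant for diagonal perturbations in every order. For bounded torsion, the constants are polynomial in the size of the complex. The growth $\tau^{2k}$ of our bound for diagonal perturbations is optimal, and from order four on the constants can be exponential in the number of variables.
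\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about the stability theorem for generalized Symanzik polynomials: for which data does it hold, and how large are its constants?

Recall the classical situation. A connected graph with edge lengths $y_e$ and real external momenta of sum zero has two Symanzik polynomials,
\[ \psi=\sum_T\prod_{e\notin T}y_e\qquad\text{and}\qquad\phi=\sum_F\mathfrak p(F)^2\prod_{e\notin F}y_e. \]
Here $T$ runs over spanning trees, $F$ runs over spanning forests with two components, and $\mathfrak p(F)$ is the total momentum of one component. Both are Gram determinants for the diagonal matrix of lengths. Motivated by the asymptotics of height pairings~\cite{ABBF16}, Amini~\cite{Ami19} proved that a bounded perturbation of this matrix changes $\phi/\psi$ by a bounded amount, provided the lengths are large. Related estimates for families of abelian varieties are due to Burgos Gil, Holmes and de Jong~\cite{BHJ18}.

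Piquerez~\cite[Theorem 6.1]{Piq19} extended Amini's theorem to all families of real vectors, hence to simplicial complexes, and to every even order $k$. Squares become $k$-th powers and determinants become hyperdeterminants. His proof goes through the exchange graph of a matroid and leaves the constants unspecified. He also points out that few ratios of polynomials behave in this way.

\medskip

Two other lines of work are relevant. First, in order two the ratio is the minimum of a weighted least squares problem. The minimizer is a convex combination of basic solutions, a fact going back to Dikin and to Ben-Tal and Teboulle (see~\cite{BT90, FS01}). This gives the optimal Lipschitz constant for $k=2$, for which we claim no novelty. That argument does not apply in higher orders.

Second, our proofs replace the exchange graph by the partial factorization of Symanzik polynomials, which is central in~\cite{Bro17} and is extended to hyperfields in~\cite[Section 4]{Piq19}. We combine it with the comparison of polynomials through Newton polytopes, a standard tool for Feynman integrals~\cite{Pan23, Bor23}. The relations between coefficients which express this factorization are those defining the Tutte group of Dress and Wenzel~\cite{DW89}. They also appear in the work of Baker, Huh, Kummer and Lorscheid on Lorentzian polynomials~\cite{BHKL25}. We show that stability is equivalent to these relations. In particular, it requires neither linear algebra nor log-concavity.

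\subsection*{Notations and conventions}

We set $E=\{1,\dots,n\}$. For $K\subseteq E$, we write $K^c$ for its complement, $y_K=(y_e)_{e\in K}$ and $y^K=\prod_{e\in K}y_e$. Adding or removing an element is written $K+e$ or $K-e$. The variables $y_e$ are always positive. For matroids we follow~\cite{Oxl11}.

Let $(\eps_e)$ be the standard basis of $\R^n$. Subsets are ordered increasingly, and $\eps_K=\bigwedge_{e\in K}\eps_e$. We identify $\va\in\bigwedge^j\R^n$ with the alternating function on $E^j$ given by its coordinates. Its \emph{support} is the family of sets $K$ with $\va(K)\neq0$. Its \emph{contraction} $\iota_K\va$ is the multivector $J\mapsto\va(K,J)$.

Unless otherwise stated, $k$ is a positive even integer. For a hypermatrix $A=(A_i)_{i\in E^k}$, set $\|A\|=\sum_i|A_i|$ and
\begin{equation}\label{eqn:bracket}
[\va]_A:=\frac1{j!}\sum_{i^1,\dots,i^j\in E^k}A_{i^1}\cdots A_{i^j}\prod_{l=1}^k\va(i^1_l,\dots,i^j_l).
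\end{equation}
If $\va=a_1\wedge\dots\wedge a_j$, expanding the determinants shows that $[\va]_A$ is Cayley's hyperdeterminant of the $k$-linear form $A$ on $a_1,\dots,a_j$. This is the quantity studied in~\cite[Section~6]{Piq19}. We denote by $Y$ the diagonal hypermatrix with entries $y_e$. Thus $[\va]_Y=\sum_K\va(K)^ky^K$.

\subsection{The range of the stability theorem}

Let $0\leq s<n$, let $\vv\in\bigwedge^s\R^n$ be nonzero, and let $\vw\in\bigwedge^{s+1}\R^n$. Set
\[ R(A):=[\vw]_A/[\vv]_A,\qquad R(y):=R(Y). \]
We call $(\vv,\vw)$ \emph{stable} if, for every bounded set of hypermatrices $Z$, there are constants $c,c'$ such that $R(Y+Z)$ is defined and $|R(Y+Z)-R(Y)|\leq c$ whenever all $y_e\geq c'$. The theorem of Piquerez says that $(\vv,\alpha\wedge\vv)$ is stable if $\vv$ is decomposable and $\alpha\in\R^n$.

Decomposability means that all the Grassmann--Pl\"ucker relations
\begin{equation}\label{eqn:GP}
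\sum_{j=0}^s(-1)^j\,\vv(x_0,\dots,\widehat{x_j},\dots,x_s)\,\vv(x_j,I)=0,\qquad x\in E^{s+1},\ I\in E^{s-1},
\end{equation}
hold. We call $\vv$ a \emph{$\W$-multivector} if~\eqref{eqn:GP} holds whenever at most two of its terms are nonzero. In the language of~\cite{BB19}, $\vv$ is then a Grassmann--Pl\"ucker function over the weak hyperfield $\W$ attached to $(\R^\times,-1)$. Chirotopes of oriented matroids, realizable or not, are examples.

The support of a $\W$-multivector is the set of bases of a matroid $\Ma$. For a circuit $C$ of $\Ma$, choose $a\in C$ and set
\[ \vw_C:=\eps_C\wedge\iota_{C-a}\vv. \]
Up to a nonzero factor, this does not depend on $a$ (Lemma~\ref{lem:W}).

\begin{theorem}[Range of stability]\label{thm:range}
Let $\vv\in\bigwedge^s\R^n$ be nonzero.
\begin{enumerate}
\item The pair $(\vv,\alpha\wedge\vv)$ is stable for every $\alpha\in\R^n$ if and only if $\vv$ is a $\W$-multivector.
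\item In this case, $(\vv,\vw)$ is stable if and only if $\vw$ is a linear combination of the $\vw_C$.
\end{enumerate}
\end{theorem}

The second point enlarges the theorem even for graphs, where it allows an arbitrary coefficient on each minimal cut. For diagonal perturbations, we prove an analogous classification among all homogeneous polynomials with nonnegative coefficients (Theorem~\ref{thm:polynomials}). It covers matroids over any hyperfield and every real order.

\subsection{Effective bounds}

Let $(\vv,\vw)$ be a stable pair as in Theorem~\ref{thm:range}(2). Scale it so that the nonzero coordinates of $\vv$ have absolute values in an interval $[1,\tau]$. Set
\[ \kappa:=\max_{\vv(K)\neq0,\ e\notin K}\left|\frac{\vw(K+e)}{\vv(K)}\right|,\qquad L:=\sup_y\,\max_e\,|\partial_eR(y)|, \]
where $\partial_e=\partial/\partial y_e$. Thus $L$ is the best constant in $|R(y')-R(y)|\leq L\sum_e|y_e'-y_e|$.

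\begin{theorem}[Effective stability]\label{thm:effective}
We have $\kappa^k\leq L\leq4^n\tau^{2k}\kappa^k$. Moreover, for every real or complex hypermatrix $Z$,
\[ |R(Y+Z)-R(Y)|\leq2n\tau^kL\,\|Z\|\qquad\text{whenever}\qquad4\tau^k\|Z\|\sum_ey_e^{-1}\leq1. \]
\end{theorem}

In the geometric case much more is true. Let $u=(u_e)_{e\in E}$ be a family generating $\Z^r$, with matrix $U$, and let $\beta=U\alpha\in\R^r$. Let $\vv$ be the exterior product of a basis of $\ker U\cap\Z^n$, and let $\vw=\alpha\wedge\vv$. By duality~\cite[Theorem 2.13 and Proposition 2.19]{Piq19},
\begin{equation}\label{eqn:geometric}
R(y)=\frac{\sum_{|I|=r-1}|\det(u_I,\beta)|^k\,y^{I^c}}{\sum_{|B|=r}|\det u_B|^k\,y^{B^c}}.
\end{equation}
Here $\kappa$ is the largest absolute value of a coordinate of $\beta$ in a basis $u_B$ of $\R^r$, and we take $\tau=\max_B|\det u_B|$.

For a simplicial complex $\Delta$ of dimension $d$, the $u_e$ are the boundaries of the facets, viewed in the lattice $\mathrm B_{d-1}(\Delta)$ of boundaries. Then $\tau$ is the largest order of the torsion group $\mathrm B_{d-1}(\Delta)/\mathrm B_{d-1}(\Gamma)$ over the maximal forests $\Gamma$ of $\Delta$.

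\begin{theorem}[Stability and torsion]\label{thm:torsion}
For every real $k\geq2$, the fraction~\eqref{eqn:geometric} satisfies
\[ \kappa^k\leq L\leq(r\tau^6)^{5\log_2\tau}\,\tau^{2k-4}\,\kappa^k. \]
In particular, $L=\kappa^k$ if $\tau=1$.
\end{theorem}

So for fixed $k$ and $\tau$, all constants in the stability theorem are polynomial in $n$ and $\kappa$. If $\tau=1$, as for graphs, the variation is at most $2n\kappa^k\|Z\|$ as soon as all $y_e\geq4n\|Z\|$.

For every even $m$, we give an integer family with $n=2m+1$, $\kappa=1$, $\tau=2^{m/2}$ and
\[ L\geq(2^{k-2}-1)^m=(1-2^{2-k})^m\,\tau^{2k-4}. \]
Hence the factor $\tau^{2k-4}$ is reached as $k\to\infty$, and the equality $L=\kappa^2$ of order two fails by an exponential factor in order four. We do not know whether the factor $(r\tau^6)^{5\log_2\tau}$, which is independent of $k$ and $n$, can be removed when $\tau>1$. Nor do we claim that the factor $2n\tau^k$ of Theorem~\ref{thm:effective} is optimal.

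\subsection{Structure of the paper}

Section~\ref{sec:diagonal} treats diagonal perturbations. Section~\ref{sec:hyper} reduces arbitrary perturbations to diagonal ones by an exact formula, and proves Theorems~\ref{thm:range} and~\ref{thm:effective}. Section~\ref{sec:torsion} proves Theorem~\ref{thm:torsion}. The examples giving lower bounds are in Section~\ref{sec:examples}.

\section{Partial factorization and Lipschitz fractions}\label{sec:diagonal}

In this section, $f$ is a nonzero homogeneous polynomial of degree $s$ with nonnegative coefficients, and $P$ is its Newton polytope. For $S\subseteq E$, let $\deg_S$ denote the degree in the variables $y_S$, and set $\rho(S)=\deg_Sf$. Let $f^S$ be the part of $f$ of degree $\rho(S)$ in $y_S$. If $g$ is a real homogeneous polynomial of degree $s+1$, let $g^{[S]}$ be its part of degree $\rho(S)+1$ in $y_S$. The word Lipschitz always refers to the whole positive orthant.

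\begin{definition}
We say that $f$ is \emph{factorizing} if
\begin{itemize}
\item[(F1)] every edge of $P$ is parallel to some $\eps_a-\eps_b$, and
\item[(F2)] every $f^S$ is the product of a polynomial in $y_S$ and a polynomial in $y_{S^c}$.
\end{itemize}
\end{definition}

Under (F1), the support function of $P$ is linear on each cone given by an ordering of the coordinates. Such a cone is generated by indicator vectors of subsets and by $-\one$, where $\one=(1,\dots,1)$. This gives the usual description of a generalized permutohedron:
\begin{equation}\label{eqn:polytope}
P=\Big\{m\in\R^n\ \Big|\ \sum_{e\in E}m_e=s,\ \ \sum_{e\in S}m_e\leq\rho(S)\text{ for all }S\Big\}.
\end{equation}

\begin{lemma}\label{lem:criterion}
If $R=g/f$ is Lipschitz, then for every $S\subseteq E$,
\begin{equation}\label{eqn:criterion}
\deg_Sg\leq\rho(S)+1\quad\text{and}\quad R^S:=g^{[S]}/f^S\text{ depends only on }y_S.
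\end{equation}
Moreover, $|R^S-R|\leq L\sum_{e\notin S}y_e$ if $L$ bounds all $|\partial_eR|$. Conversely, if {\rm(F1)} holds and~\eqref{eqn:criterion} holds for all $S$, then the exponents of $f\partial_eg-g\partial_ef$ lie in $2P$ for all $e$, and $R$ is Lipschitz.
\end{lemma}

\begin{proof}
Suppose $R$ is Lipschitz. Then $R(ty_S,y_{S^c})=O(t)$ as $t\to\infty$ for every $y$, which bounds $\deg_Sg$. By homogeneity,
\[ R^S(y)=\lim_{t\to0}tR(y_S/t,y_{S^c})=\lim_{t\to0}R(y_S,ty_{S^c}). \]
By the Lipschitz property, this limit does not depend on $y_{S^c}$ and satisfies the stated inequality.

For the converse, set $W=f\partial_eg-g\partial_ef$, which is homogeneous of degree $2s$. If $e\in S$, differentiation lowers the degree in $y_S$, so $\deg_SW\leq2\rho(S)$. If $e\notin S$, then $\deg_SW\leq2\rho(S)+1$, and the part of that degree is $(f^S)^2\partial_eR^S=0$. By~\eqref{eqn:polytope}, every exponent $m$ of $W$ lies in $2P$. Therefore $y^m\leq\max_py^{2p}$, where $p$ runs over the vertices of $P$. This maximum is $O(f^2)$, so $\partial_eR=W/f^2$ is bounded.
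\end{proof}

Suppose for a moment that $f$ is multiaffine. By~\cite{GGMS87}, (F1) holds if and only if the monomials of $f$ are indexed by the bases of a matroid $\Ma$. Its rank function is then $\rho$. If $f$ is factorizing and $C$ is a circuit of $\Ma$, then (F2) takes the form
\begin{equation}\label{eqn:fC}
f^C=f_C\sum_{a\in C}\frac{c_C(a)}{y_a},
\end{equation}
where all $c_C(a)>0$ and $f_C$ is $y^C$ times a polynomial in $y_{C^c}$. This defines $f_C$ up to a positive factor. Writing $\partial^K=\prod_{e\in K}\partial_e$, we have $c_C(a)f_C=y^C\partial^{C-a}f$.

\begin{theorem}\label{thm:polynomials}
Let $f$ be a nonzero homogeneous polynomial of degree $s$ with nonnegative coefficients.
\begin{enumerate}
\item The fractions $R_a:=y_a-y_a^2\,\partial_af/f$, $a\in E$, are all Lipschitz if and only if $f$ is factorizing.
\item Let $f$ be multiaffine and factorizing, and let $g$ be multiaffine and homogeneous of degree $s+1$. Then $g/f$ is Lipschitz if and only if $g$ is a linear combination of the $f_C$.
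\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g=y_a^2\partial_af$. We always have $\deg_Sg\leq\rho(S)+1$. The quotient $g^{[S]}/f^S$ is zero if $a\notin S$, and equals $y_a^2\,\partial_a\log f^S$ if $a\in S$. Thus~\eqref{eqn:criterion} holds for all $a$ exactly when $\partial_a\partial_b\log f^S=0$ for all $a\in S$ and $b\notin S$. This says that $f^S(y)f^S(\one)=f^S(y_S,\one)f^S(\one,y_{S^c})$, which is (F2). By Lemma~\ref{lem:criterion}, it remains to deduce (F1) from the Lipschitz property.

Give each exponent $m$ of $f=\sum f_my^m$ the probability $f_my^m/f(y)$. For $a\neq b$,
\[ \operatorname{Cov}(m_a,m_b)=y_ay_b\,\partial_a\partial_b\log f=-\frac{y_b}{y_a}\,\partial_bR_a=O(y_b/y_a). \]
Take an edge of $P$, of direction $\gamma$. Since $\sum_e\gamma_e=0$, there are $a\neq b$ with $\gamma_a\gamma_b\neq0$. Let $\xi\in\R^n$ be a linear form whose maximum on $P$ is reached exactly on this edge. Set $y_e=t^{\xi_e}$ and let $t\to\infty$. The law of $m$ converges to a law on the edge which charges both endpoints. So the covariance tends to a positive multiple of $\gamma_a\gamma_b$. This forces $\xi_b\geq\xi_a$, and by symmetry $\xi_a=\xi_b$. The possible $\xi$ form a nonempty open subset of $\gamma^\perp$. Hence $\gamma$ is parallel to $\eps_a-\eps_b$.

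\smallskip
(2) Let $g=y^C\partial^{C-a}f$. Its monomials are the $y^{K+a}$, where $K$ is a basis containing $C-a$. The only circuit in $K+a$ is $C$. If $C\not\subseteq S$, then $(K+a)\cap S$ is independent, so $\deg_Sg\leq\rho(S)$. If $C\subseteq S$, then $\deg_Sg\leq\rho(S)+1$ and $g^{[S]}=y^C\partial^{C-a}f^S$. In both cases~\eqref{eqn:criterion} holds, by (F2). So $f_C/f$ is Lipschitz.

Conversely, let $g/f$ be Lipschitz. If $y^X$ is a monomial of $g$, then $s+1\leq\rho(X)+1$ by~\eqref{eqn:criterion}. So $X$ is spanning and contains exactly one circuit. For a circuit $C$, the polynomial $g^{[C]}$ collects the terms divisible by $y^C$. Hence $g=\sum_Cg^{[C]}$. The quotient $g^{[C]}/f_C$ depends only on $y_{C^c}$. By~\eqref{eqn:criterion} and~\eqref{eqn:fC}, it also depends only on $y_C$. It is therefore constant.
\end{proof}

\begin{remark}\label{rem:hyperfields}
Let $\varphi$ be a Grassmann--Pl\"ucker function over a hyperfield $\mathbb F$, and let $\omega:\mathbb F^\times\to\R_{>0}$ be a group morphism, for instance a real power of an absolute value. It is shown in~\cite[Section 4.3]{Piq19} that
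\[ \varphi(J,K)\varphi(J',K')=\varphi(J',K)\varphi(J,K') \]
when $J,J'$ are bases of the restriction to a subset and $K,K'$ are bases of the contraction by that subset. Over a field, this is the formula for block triangular determinants. It follows that $\sum_B\omega(\varphi(B))y^{B^c}$, summed over the bases, is factorizing.

A parameter is an extension of $\varphi$ by an element $0$, preserving the rank. The polynomial of the extension is $y_0f+g$, where $f$ and $g$ are the two Symanzik polynomials. By Theorem~\ref{thm:polynomials}, $y_0g/(y_0f+g)$ is Lipschitz. Letting $y_0\to\infty$, so is $g/f$.
\end{remark}

\section{Variation under arbitrary perturbations}\label{sec:hyper}

We now allow perturbations outside the diagonal. Since $k$ is even, the summand of~\eqref{eqn:bracket} is symmetric in $i^1,\dots,i^j$. Expanding it gives, for $\va\in\bigwedge^j\R^n$,
\begin{equation}\label{eqn:expansion}
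[\va]_{Y+Z}=\sum_{|K|\leq j}y^K\,[\iota_K\va]_Z.
\end{equation}
We also read from~\eqref{eqn:bracket} that
\begin{equation}\label{eqn:trivial}
\big|[\va]_Z\big|\leq\max_K|\va(K)|^k\;\frac{\|Z\|^j}{j!}.
\end{equation}

\subsection{Grassmann--Pl\"ucker functions over the weak hyperfield}

The next lemma is close to standard facts on matroids with coefficients~\cite{DW89, BB19}. We include a proof.

\begin{lemma}\label{lem:W}
The support of a $\W$-multivector is the set of bases of a matroid. If the support of $\vv$ is the set of bases of a matroid $\Ma$, the following are equivalent.
\begin{itemize}
\item[(a)] $\vv$ is a $\W$-multivector.
\item[(b)] For every circuit $C$, the multivectors $\iota_{C-a}\vv$, $a\in C$, are proportional.
\item[(c)] For independent $K$, the line spanned by $\iota_K\vv$ depends only on the closure $\cl(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition that no relation~\eqref{eqn:GP} has exactly one nonzero term is the symmetric exchange property for the support. This property characterizes the sets of bases of matroids.

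Assume (a). Let $a\neq a'$ be in a circuit $C$, set $D=C-a-a'$, and let $J,J'$ be bases of $\Ma/C$. For $x=(a,a',D,J)$ and $I=(D,J')$, only the first two terms of~\eqref{eqn:GP} are nonzero. The relation reads
\begin{equation}\label{eqn:two_terms}
\vv(a',D,J)\,\vv(a,D,J')=\vv(a,D,J)\,\vv(a',D,J'),
\end{equation}
which gives (b).

Assume (b). Two bases of a flat are joined by single exchanges, so it suffices to compare bases $I+a$ and $I+a'$. The circuit $C\subseteq I+a+a'$ contains $a$ and $a'$. Applying $\iota_{I\setminus C}$ to (b) gives (c).

Assume (c), and consider a relation with exactly two nonzero terms. After permuting $x$, they are the first two. They cancel if $x_0=x_1$. Otherwise the $x_j$ are distinct, and we may write $x=(a,a',D,J)$, where $D+a+a'$ is the unique circuit in $x$. The terms indexed by $D$ vanish, so $D\subseteq\cl(I)$. Extend $D$ to a basis $D\cup J'$ of $\cl(I)$. By (c), we may replace $I$ by $(D,J')$. The relation becomes~\eqref{eqn:two_terms}, which holds by (c) applied to $D+a$ and $D+a'$.
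\end{proof}

\subsection{Reduction to the diagonal case}

In this subsection, $\vv$ is a $\W$-multivector and $\vw=\sum_Cb_C\vw_C$. Set $f=[\vv]_Y$ and $g=[\vw]_Y$.

We have $f^S=\sum_Ky^K[\iota_K\vv]_Y$, where $K$ runs over the bases of $\Ma|S$. These contractions are proportional and involve no index in $S$. So $f$ is factorizing. The support of $\vw_C$ consists of the spanning sets of size $s+1$ which contain $C$. These supports are disjoint for distinct circuits, and $[\vw_C]_Y=y^C\partial^{C-a}f$. By Theorem~\ref{thm:polynomials}, $R=g/f$ is Lipschitz.

Sorting the bases which avoid $a$ by the fundamental circuit of $a$, we also get
\begin{equation}\label{eqn:ea}
\eps_a\wedge\vv=\sum_{C\ni a}\pm\,\eps_C\wedge\iota_{C-a}\vv.
\end{equation}
Thus every $\alpha\wedge\vv$ is a linear combination of the $\vw_C$.

\begin{proposition}\label{prop:formula}
With $R^S$ as in Lemma~\ref{lem:criterion}, every hypermatrix $Z$ satisfies
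\[ [\vw]_{Y+Z}-R(y)\,[\vv]_{Y+Z}=\sum_{K\text{ independent}}y^K\Big(\big(R^{\cl(K)}(y)-R(y)\big)[\iota_K\vv]_Z+[\iota_K\vw]_Z\Big). \]
\end{proposition}

\begin{proof}
Fix a flat $F$. By Lemma~\ref{lem:W}, there is a nonzero multivector $\vv_F$, involving no index in $F$, such that $\iota_K\vv=\lambda_K\vv_F$ for every independent $K$ with closure $F$.

Let now $K$ be dependent with closure $F$. If $|K|>\rho(F)+1$, then $\iota_K\vw=0$. Otherwise $K$ contains a unique circuit $C$, and
\[ \iota_K\vw=b_C\,\iota_K\vw_C=\pm b_C\,\iota_{K-a}\vv, \]
where $a\in C$ is the element used to define $\vw_C$. The set $K-a$ is independent with closure $F$. So in both cases $\iota_K\vw=\nu_K\vv_F$ for some scalar $\nu_K$.

Set $p=\sum\lambda_K^ky^K$ and $q=\sum\nu_K^ky^K$, summing respectively over the independent and the dependent sets with closure $F$. Then $f^F=p\,[\vv_F]_Y$ and $g^{[F]}=q\,[\vv_F]_Y$, so $q=R^Fp$. Multiplying by $[\vv_F]_Z$ gives
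\[ \sum_{\substack{K\text{ dependent}\\ \cl(K)=F}}y^K[\iota_K\vw]_Z=R^F(y)\sum_{\substack{K\text{ independent}\\ \cl(K)=F}}y^K[\iota_K\vv]_Z. \]
Sum over $F$ and apply~\eqref{eqn:expansion} to $\vv$ and $\vw$, noting that $\iota_K\vv=0$ for dependent $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
We use only that $\vw$ is a linear combination of the $\vw_C$. For a basis $K$,
\begin{equation}\label{eqn:lower}
\lim_{t\to\infty}R(ty_K,y_{K^c})=\sum_{e\notin K}\left|\frac{\vw(K+e)}{\vv(K)}\right|^ky_e,
\end{equation}
so $L\geq\kappa^k$. The coordinates of $\vw$ are at most $\kappa\tau$ in absolute value. Hence the absolute values of the coefficients of $f\partial_eg-g\partial_ef$ sum to at most $f(\one)g(\one)\leq4^n\tau^{2k}\kappa^k$. Each exponent $m$ of this polynomial lies in $2P$, and the nonzero coefficients of $f$ are at least $1$, so $y^m\leq f^2$. This gives the upper bound on $L$.

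Set $\zeta=\|Z\|$ and $\sigma=\sum_ey_e^{-1}$, and assume $4\tau^k\zeta\sigma\leq1$. Let $T_j$ be the sum of $y^K$ over the independent sets of size $s-j$. Each of them is a basis with $j$ elements removed, so $T_j\leq f\sigma^j/j!$. For $j\geq1$, Lemma~\ref{lem:criterion} gives
\[ \sum_{|K|=s-j}y^K\,\big|R^{\cl(K)}-R\big|\leq L\sum_{|K|=s-j}\ \sum_{e\notin\cl(K)}y^{K+e}\leq sL\,T_{j-1}, \]
the sums being over independent $K$. For $j=0$ the left-hand side is zero. By Proposition~\ref{prop:formula} and~\eqref{eqn:trivial},
\[ \big|[\vw]_{Y+Z}-R(y)[\vv]_{Y+Z}\big|\leq\tau^k(sL+\kappa^k)\sum_{j\geq1}\frac{\zeta^j}{j!}\,T_{j-1}\leq n\tau^kL\,\zeta f\sum_{j\geq1}\frac{(\zeta\sigma)^{j-1}}{j!\,(j-1)!}. \]
The last sum is at most $\sum_{j\geq1}8^{1-j}=8/7$. In the same way,
\[ \big|[\vv]_{Y+Z}-f\big|\leq\tau^k\sum_{j\geq1}\frac{\zeta^j}{j!}\,T_j\leq\frac87\,\tau^k\zeta\sigma f\leq\frac27f. \]
Dividing, we obtain $|R(Y+Z)-R(Y)|\leq\frac85n\tau^kL\zeta$.
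\end{proof}

\begin{remark}
Since $Z$ may be complex, Cauchy's estimates apply to $t\mapsto(R(Y+tZ)-R(Y))/t$. The term of degree $j\geq1$ in the Taylor series of $R(Y+Z)$ in $Z$ is thus bounded by $2n\tau^kL\zeta\,(4\tau^k\zeta\sigma)^{j-1}$. This is an expansion of the variation to all orders, uniform in the ratios between the $y_e$.
\end{remark}

\subsection{The converse}

For a nonzero multivector $\va$ and $i,j\in E$, set
\[ \theta_{ij}(\va):=\frac1{[\va]_Y}\sum_I\va(I,i)\,\va(I,j)^{k-1}\,y^I. \]
By~\eqref{eqn:expansion}, this is the logarithmic derivative of $[\va]_A$ at $A=Y$ with respect to the entry of index $(i,j,\dots,j)$.

\begin{lemma}\label{lem:theta}
Let $\va,\va'$ be nonzero multivectors of the same degree, with indices in $E'\subseteq E$. Assume that the support of $\va$ is the set of bases of a matroid. If $\theta_{ij}(\va)=\theta_{ij}(\va')$ for all $i,j\in E'$, then $\va$ and $\va'$ are proportional.
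\end{lemma}

\begin{proof}
The cases $i=j$ show that $[\va']_Y/[\va]_Y$ is constant. After scaling, $\va'(K)=\pm\va(K)$ for every $K$. Since $k-1$ is odd, the other cases show that the sign is the same on any two bases $I+i$ and $I+j$. Any two bases are joined by such exchanges.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(\vv,\vw)$ be any stable pair. Then $R(y)$ is Lipschitz. Suppose moreover that the support of $\vv$ is the set of bases of a matroid, and let $C$ be a circuit with $\iota_C\vw\neq0$. Then, for $i,j\notin C$,
\[ \theta_{ij}(\iota_C\vw)=\lim_{t\to\infty}\theta_{ij}(\vv)(ty_C,y_{C^c}). \]
\end{lemma}

\begin{proof}
We may assume $\vw\neq0$. By homogeneity, $R(tY+Z)-R(tY)=t\big(R(Y+Z/t)-R(Y)\big)$. Letting $t\to\infty$, we see that the derivative of $R$ at $Y$ in a fixed direction $Z$ is bounded independently of $y$. Hence
\[ R(y)\,\big(\theta_{ij}(\vw)-\theta_{ij}(\vv)\big) \]
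is bounded for all $i,j$. The cases $i=j$ give the Lipschitz property.

Now evaluate at $(ty_C,y_{C^c})$ and let $t\to\infty$. The degrees of $[\vw]_Y$ and $[\vv]_Y$ in $y_C$ are $|C|$ and $|C|-1$, so $R\to\infty$. Therefore $\theta_{ij}(\vw)-\theta_{ij}(\vv)\to0$. Finally, for $i,j\notin C$, keeping the terms divisible by $y^C$ shows that $\theta_{ij}(\vw)\to\theta_{ij}(\iota_C\vw)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Both conditions are sufficient, by the previous subsection and~\eqref{eqn:ea}.

Assume that all pairs $(\vv,\eps_a\wedge\vv)$ are stable. With $f=[\vv]_Y$, their fractions are $y_a\,f|_{y_a=0}/f=R_a$. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:polynomials}, $f$ is factorizing. So the support of $\vv$ is the set of bases of a matroid. For a circuit $C$ and $a\in C$, we have $\iota_C(\eps_a\wedge\vv)=\pm\iota_{C-a}\vv\neq0$. By Lemma~\ref{lem:limit}, $\theta_{ij}(\iota_{C-a}\vv)$ does not depend on $a$, for $i,j\notin C$. Lemma~\ref{lem:theta} gives condition (b) of Lemma~\ref{lem:W}. This proves (1).

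Now let $\vv$ be a $\W$-multivector and let $(\vv,\vw)$ be stable. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:polynomials}(2), each set in the support of $\vw$ contains exactly one circuit. Hence $\vw=\sum_C\eps_C\wedge\iota_C\vw$. If $\iota_C\vw\neq0$, apply Lemma~\ref{lem:limit} to both $\vw$ and $\eps_a\wedge\vv$, with $a\in C$. By Lemma~\ref{lem:theta}, $\iota_C\vw$ is proportional to $\iota_{C-a}\vv$. This proves (2).
\end{proof}

\begin{example}
The signs matter. For $\vv=\eps_1\wedge(\eps_3+\eps_4)+\eps_2\wedge(\eps_3-\eps_4)$, the polynomial $f=(y_1+y_2)(y_3+y_4)$ is factorizing, so all $R_a$ are Lipschitz. But $\{1,2\}$ is a circuit, and $\iota_{\{1\}}\vv$ and $\iota_{\{2\}}\vv$ are not proportional. So some pair $(\vv,\eps_a\wedge\vv)$ is not stable.
\end{example}

\section{Stability and torsion}\label{sec:torsion}

This section proves Theorem~\ref{thm:torsion}. The lower bound follows from~\eqref{eqn:lower}, which holds for real $k$. The upper bound has three steps. We first control all numerators by means of the fractions $R_a$, which settles the case $\tau=1$. Next, we replace the weight $m^k$ of a determinant $m$ by a multiplicative weight close to $m^2$, and compare with order two. Finally, we reach $m^k$ by interpolation, using that an integer at most $\tau$ has few prime factors.

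\subsection{The fractions attached to circuits}

Let $f$ be multiaffine and factorizing of degree $s=n-r$. With the notation of~\eqref{eqn:fC}, set
\[ \mu_C:=f_C/f,\qquad p_a:=f|_{y_a=0}/f\in[0,1],\qquad\Lambda:=\sup_y\,\max_{a,e}\,|\partial_eR_a|. \]
The constant $\Lambda$ is finite by Theorem~\ref{thm:polynomials}. We have $\sum_ap_a=r$, and the sorting used for~\eqref{eqn:ea} gives
\begin{equation}\label{eqn:Ra}
R_a=y_ap_a=\sum_{C\ni a}c_C(a)\,\mu_C.
\end{equation}

\begin{lemma}\label{lem:mu}
If $e\in C$, then $\partial_e\mu_C=\mu_Cp_e/y_e$. If $e\notin C$, then
\[ \partial_e\mu_C=-\mu_C\sum_{a\in C}\frac1{y_a}\int_0^1(\partial_eR_a)(y_C/t,y_{C^c})\,dt. \]
Consequently, if all $c_C(a)\geq1$,
\[ \sum_{C\ni e}\partial_e\mu_C\leq1\qquad\text{and}\qquad\sum_C|\partial_e\mu_C|\leq1+r\Lambda. \]
\end{lemma}

\begin{proof}
If $e\in C$, then $\partial_e\log\mu_C=1/y_e-\partial_ef/f=p_e/y_e$. If $e\notin C$, set $y(t)=(y_C/t,y_{C^c})$ and $F(t)=(\partial_e\log f)(y(t))$. As $t\to0$, $F(t)$ tends to $\partial_e\log f^C=\partial_e\log f_C$. So $\partial_e\log\mu_C=-\int_0^1F'(t)\,dt$. Since $\partial_eR_a=-y_a^2\,\partial_a\partial_e\log f$ for $a\neq e$, we have $F'(t)=\sum_{a\in C}y_a^{-1}(\partial_eR_a)(y(t))$.

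For the inequalities, \eqref{eqn:Ra} gives $\sum_{C\ni a}\mu_C/y_a\leq p_a$. Thus the circuits containing $e$ contribute at most $p_e^2$, and the others at most $\Lambda\sum_ap_a$.
\end{proof}

\subsection{Multiplicative weights}

Let $u$ and $\beta$ be as in~\eqref{eqn:geometric}. From now on, $B$ runs over the sets such that $u_B$ is a basis of $\R^r$. Let $\chi:\Z_{>0}\to[1,\infty)$ be completely multiplicative, and extend it by $\chi(-m)=\chi(m)$. Set $\omega(m)=m^2\chi(m)$ and
\[ f_\chi:=\sum_B\omega(\det u_B)\,y^{B^c}. \]
Since $\omega$ extends to a morphism on $\Q^\times$, this polynomial is factorizing by Remark~\ref{rem:hyperfields}.

The circuits of its matroid are the sets $C=\{e\mid u_e\notin H\}$, where $H$ is a hyperplane spanned by members of $u$. Let $\ell_C$ be a primitive integer linear form with kernel $H$. If $u_I$ is a basis of $H$, then $\det(u_I,\cdot)=\pm m(I)\,\ell_C$ for a positive integer $m(I)$. So in~\eqref{eqn:fC} we can take
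\[ f_{C,\chi}=\sum_I\omega(m(I))\,y^{I^c},\qquad c_C(a)=\omega(\ell_C(u_a))\geq1, \]
the sum being over these $I$. We write $\mu_{C,\chi}=f_{C,\chi}/f_\chi$. With $m_C=\max_Im(I)$, we have
\begin{equation}\label{eqn:sizes}
m_C\leq\tau,\qquad|\ell_C(u_a)|\leq\tau,\qquad m_C\,|\ell_C(\beta)|\leq\kappa\tau.
\end{equation}
The fraction~\eqref{eqn:geometric} is
\begin{equation}\label{eqn:R_mu}
R=\sum_C|\ell_C(\beta)|^k\,\mu_{C,\chi}\qquad\text{for }\chi(m)=|m|^{k-2}.
\end{equation}

Let $\alpha_B^\beta\in\R^n$ be the solution of $U\alpha=\beta$ supported on $B$. Let $\Ex_\chi$ be the average over $B$ with weights $\omega(\det u_B)y^{B^c}/f_\chi$. If $B=I+b$ and $u_I$ spans $\ker\ell_C$, then $\alpha_B^\beta(b)=\ell_C(\beta)/\ell_C(u_b)$. Therefore
\begin{equation}\label{eqn:mean}
\sum_{C\ni b}\ell_C(\beta)\,\ell_C(u_b)\,\chi(\ell_C(u_b))\,\mu_{C,\chi}=y_b\,\Ex_\chi\big[\alpha_B^\beta(b)\big].
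\end{equation}

We need the classical formulas of order two, which is the case $\chi=1$. Set
\[ G=\Big(\sum_ey_e^{-1}u_eu_e\tran\Big)^{-1},\qquad h^\beta_e=y_e^{-1}\,u_e\tran G\beta. \]
The Cauchy--Binet formula and differentiation of the inverse matrix give, respectively,
\begin{equation}\label{eqn:order_two}
\beta\tran G\beta'=\sum_C\ell_C(\beta)\,\ell_C(\beta')\,\mu_{C,1},\qquad\partial_e(\beta\tran G\beta')=h_e^\beta\,h_e^{\beta'}.
\end{equation}
By~\eqref{eqn:mean}, $h^\beta=\Ex_1[\alpha_B^\beta]$. Write $h^a$ for $h^{u_a}$. Cramer's rule then gives
\begin{equation}\label{eqn:h}
Uh^a=u_a,\qquad|h^a_b|\leq\tau,\qquad\sum_b|h_b^a|\leq r\tau,\qquad0\leq h^a_a\leq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:torsion} for $\tau=1$]
Here $\mu_C$ does not depend on $\chi$, and $|\ell_C(\beta)|\leq\kappa$. By~\eqref{eqn:Ra} and~\eqref{eqn:order_two}, $\partial_eR_a=(h_e^a)^2\geq0$, which is Rayleigh's monotonicity law. By Lemma~\ref{lem:mu}, $\partial_e\mu_C$ is nonnegative if $e\in C$ and nonpositive otherwise. So $\partial_eR=P_k-N_k$, where
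\[ P_j=\sum_{C\ni e}|\ell_C(\beta)|^j\,\partial_e\mu_C,\qquad N_j=\sum_{C\not\ni e}|\ell_C(\beta)|^j\,|\partial_e\mu_C|. \]
The same lemma gives $0\leq P_j\leq\kappa^j$. In order two, $P_2-N_2=(h_e^\beta)^2\geq0$. Hence
\[ 0\leq N_k\leq\kappa^{k-2}N_2\leq\kappa^{k-2}P_2\leq\kappa^k, \]
and $|\partial_eR|\leq\kappa^k$.
\end{proof}

\subsection{Weights close to order two}

Set $\eta=1/(2r^2\tau^3)$.

\begin{proposition}\label{prop:near}
If $\chi(m)\leq1+\eta$ for $1\leq m\leq\tau$, then $\sum_C|\partial_e\mu_{C,\chi}|\leq5r\tau^2$ for all $e$ and $y$.
\end{proposition}

\begin{proof}
The symbols $\mu_C$, $p_a$, $R_a$ and $\Lambda$ refer to $f_\chi$. Fix $a\in E$. For $b\in E$, set
\[ \Gamma_b:=\sum_{C\ni a,b}\ell_C(u_a)\,\ell_C(u_b)\,\big(\chi(\ell_C(u_a))-\chi(\ell_C(u_b))\big)\,\mu_C. \]
We claim that
\begin{equation}\label{eqn:comparison}
R_a=u_a\tran Gu_a+\sum_bh_b^a\,\Gamma_b.
\end{equation}
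Split the last sum according to the two values of $\chi$. Since $\sum_bh^a_b\,\ell_C(u_b)=\ell_C(u_a)$, the first part is $\sum_{C\ni a}c_C(a)\mu_C=R_a$. By~\eqref{eqn:mean}, the part to be subtracted is
\[ \sum_bh_b^a\,y_b\,\Ex_\chi[\alpha_B^{u_a}(b)]=u_a\tran G\;\Ex_\chi[U\alpha_B^{u_a}]=u_a\tran Gu_a. \]
This proves~\eqref{eqn:comparison}.

By~\eqref{eqn:order_two}, $\partial_eh_b^a=y_b^{-1}h_e^a\,(h_e^b-1_{b=e})$. So~\eqref{eqn:h} gives
\[ |\partial_e(u_a\tran Gu_a)|\leq\tau^2,\qquad|\partial_eh_b^a|\leq\tau^2/y_b. \]
From~\eqref{eqn:Ra},~\eqref{eqn:sizes} and Lemma~\ref{lem:mu}, we get
\[ |\Gamma_b|\leq\eta\tau\,y_bp_b,\qquad|\partial_e\Gamma_b|\leq\eta\tau^2(1+r\Lambda). \]
Differentiating~\eqref{eqn:comparison} and taking the supremum over $a$, $e$ and $y$,
\[ \Lambda\leq\tau^2+\eta r\tau^3+\eta r\tau^3(1+r\Lambda)\leq\tau^2+1+\Lambda/2. \]
Since $\Lambda$ is finite, $\Lambda\leq4\tau^2$. Lemma~\ref{lem:mu} concludes the proof.
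\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:torsion} for $\tau\geq2$]
Fix $y$ and $e$. Set $D=\log_2\tau$ and $\delta=\eta/(4\tau^2)$. For each circuit $C$, define
\[ \Phi_C(\chi):=\frac{f_\chi\,\partial_ef_{C,\chi}-f_{C,\chi}\,\partial_ef_\chi}{f_1^2}=\Big(\frac{f_\chi}{f_1}\Big)^2\partial_e\mu_{C,\chi}. \]
By multiplicativity, $\Phi_C(\chi)$ is a linear combination of the values $\chi(m)$, $1\leq m\leq\tau m_C$, with coefficients independent of $\chi$.

Let $v_p$ denote the $p$-adic valuation. For an integer $1\leq q\leq\tau^2$, define $\chi_q$ on primes by $\chi_q(p)=1+\delta v_p(q)$. An integer $m\leq\tau$ has at most $D$ prime factors, counted with multiplicity, and $v_p(q)\leq2D$. Since $D\leq\tau$,
\[ \chi_q(m)\leq\exp(2\delta D^2)\leq\exp(\eta/2)\leq1+\eta. \]
As $\eta\leq1/16$, Proposition~\ref{prop:near} gives
\begin{equation}\label{eqn:grid}
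\sum_C|\Phi_C(\chi_q)|\leq(1+\eta)^2\cdot5r\tau^2\leq6r\tau^2.
\end{equation}

Use the coordinates $x_p=(\chi(p)-1)/\delta$, so that $\chi(m)=\prod_p(1+\delta x_p)^{v_p(m)}$. The expansion of this polynomial in the basis $\prod_p\binom{x_p}{v_p(q)}$ involves only divisors $q$ of $m$. Newton's interpolation formula therefore reads
\[ \Phi_C(\chi)=\sum_{q\leq\tau m_C}d_{C,q}\prod_p\binom{x_p}{v_p(q)},\qquad
d_{C,q}=\sum_{q'\mid q}\Phi_C(\chi_{q'})\prod_p(-1)^{v_p(q/q')}\binom{v_p(q)}{v_p(q')}. \]
The absolute values of the coefficients in the second sum add up to $\prod_p2^{v_p(q)}\leq q$. By~\eqref{eqn:grid}, $\sum_C|d_{C,q}|\leq6r\tau^4$ for each $q\leq\tau^2$.

Now take $\chi(m)=|m|^{k-2}$. For real $x\geq0$, we have $\big|\binom xj\big|\leq\max(1,x)^j$. Hence, for $q\leq\tau^2$,
\[ \prod_p\left|\binom{x_p}{v_p(q)}\right|\leq\prod_p\big(p^{k-2}/\delta\big)^{v_p(q)}\leq q^{k-2}\,\delta^{-2D}. \]
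If $q\leq\tau m_C$, then $q^{k-2}|\ell_C(\beta)|^k\leq(\kappa\tau^2)^{k-2}(\kappa\tau)^2$ by~\eqref{eqn:sizes}. Using~\eqref{eqn:R_mu} and $f_\chi\geq f_1$, and summing over the $\tau^2$ possible values of $q$, we obtain
\[ |\partial_eR|\leq\sum_C|\ell_C(\beta)|^k\,|\Phi_C(\chi)|\leq6r\tau^8\,\delta^{-2D}\,\tau^{2k-4}\kappa^k. \]
Finally, $\delta^{-1}=8r^2\tau^5\leq r^2\tau^8$ and $6r\tau^8\leq(r\tau^{11})^D$. So $6r\tau^8\delta^{-2D}\leq(r\tau^6)^{5D}$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

The first example shows that the growth $\tau^{2k}$ of the bounds on $L$ in Theorems~\ref{thm:effective} and~\ref{thm:torsion} cannot be lowered.

\begin{example}
Let $b_0,\dots,b_m$ be the standard basis of $\Z^{m+1}$. Let $u$ consist of $b_0$, with variable $y_0$, and of the vectors $b_i\pm b_{i-1}$ for $1\leq i\leq m$, with variables $y_i^\pm$. Take $\beta=b_m$. Denote by $R^{(m)}=g^{(m)}/f^{(m)}$ the fraction~\eqref{eqn:geometric}, so that $R^{(0)}=y_0$.

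A basis contains one or both of the vectors $b_m\pm b_{m-1}$. These two vectors span a sublattice of index $2$ in $\Z b_{m-1}+\Z b_m$. A set which completes $\beta$ to a basis contains at most one of them. Hence
\begin{align*}
f^{(m)}&=(y_m^++y_m^-)\,f^{(m-1)}+2^k\,g^{(m-1)},\\
g^{(m)}&=y_m^+y_m^-\,f^{(m-1)}+(y_m^++y_m^-)\,g^{(m-1)}.
\end{align*}
By induction, the largest determinants occurring in $f^{(m)}$ and $g^{(m)}$ are $2^{\lceil m/2\rceil}$ and $2^{\lfloor m/2\rfloor}$. Also by induction, the coordinates of $\beta$ in any basis lie in $\{0,\pm\frac12,\pm1\}$, and the value $1$ occurs. Thus $\tau=2^{\lceil m/2\rceil}$ and $\kappa=1$.

For $y_m^+=y_m^-=\lambda$, we find
\[ \frac{\partial R^{(m)}}{\partial y_0}=\frac{(4-2^k)\,\lambda^2}{(2\lambda+2^kR^{(m-1)})^2}\;\frac{\partial R^{(m-1)}}{\partial y_0}. \]
The first factor tends to $1-2^{k-2}$ as $\lambda\to\infty$. By induction, $L\geq(2^{k-2}-1)^m$. For even $m$, this is $(1-2^{2-k})^m\tau^{2k-4}$. In order four, it is $3^{(n-1)/2}$.
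\end{example}

The second example shows that, for general $\W$-multivectors, the factor $4^n$ of Theorem~\ref{thm:effective} cannot be replaced by a subexponential one, even when $\tau=\kappa=1$.

\begin{example}
We build real families $u^{(m)}$ and vectors $\beta_m$, starting from $u^{(0)}=(1)$ and $\beta_0=1$ in $\R$. At step $m$, enlarge the space by twelve new basis vectors $b_1,\dots,b_{12}$. Add the twelve pairs $\{b_i,\,b_i+\beta_{m-1}\}$ to the family. Let $\beta_m$ be generic in the span of $\beta_{m-1},b_1,\dots,b_{12}$. Thus $n=24m+1$.

Form the decomposable pair $(\vv,\alpha\wedge\vv)$ attached to the kernel of $u^{(m)}$ and to $\beta_m$, and replace every coordinate by its sign. Taking signs commutes with contractions and preserves proportionality. By Lemma~\ref{lem:W}, and since the $\vw_C$ have disjoint supports, the new pair still satisfies the conditions of Theorem~\ref{thm:range}. It has $\tau=\kappa=1$, and its two polynomials $f^{(m)}$ and $g^{(m)}$ have coefficients in $\{0,1\}$.

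Give the value $\lambda$ to the last $24$ variables. A basis takes one vector from each new pair, except that it may take both vectors from one pair. Therefore
\[ f^{(m)}=2^{12}\lambda^{11}\big(\lambda f^{(m-1)}+6\,g^{(m-1)}\big). \]
A set which completes $\beta_m$ to a basis is of one of two types. The first consists of an old basis and one vector from each of eleven pairs. The second consists of an old set completing $\beta_{m-1}$ and twelve independent new vectors, which can be chosen in $2^{12}+12\cdot11\cdot2^{10}$ ways. Therefore
\[ g^{(m)}=2^{12}\lambda^{12}\big(6\lambda f^{(m-1)}+34\,g^{(m-1)}\big). \]
So $R^{(m)}=\lambda\,(6\lambda+34R^{(m-1)})/(\lambda+6R^{(m-1)})$. Its derivative with respect to $R^{(m-1)}$ tends to $-2$ as $\lambda\to\infty$. As in the previous example, $L\geq2^m=2^{(n-1)/24}$.
\end{example}

\end{document}
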